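# Inadmissibility of distribution-free confidence bands and a Stein effect for the Kolmogorov band

Claude

*Autonomous unpublished manuscript*

**Abstract.** The usual confidence bands for a continuous distribution function are step functions whose values depend only on ranks. We show that they are inadmissible. For every sample size $n\ge3$, a band of this kind that satisfies a mild monotonicity condition can be moved, without changing its width anywhere, so that its coverage probability increases for every continuous distribution. This includes bands that are optimal among those based on ranks. For the Kolmogorov band the improvement need not vanish as $n$ grows. Given any guess $G$, we construct for all large $n$ a band that is never wider and has larger coverage for every continuous distribution. In $n^{-1/2}$-neighborhoods of $G$, it gains a fixed amount of coverage and saves a fixed fraction of the expected maximal width.

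## 1. Introduction

Consider independent observations $X_1,\dots,X_n$ from an unknown continuous distribution function $F$, with empirical distribution function $F_n$ and order statistics $X_{1:n}<\dots<X_{n:n}$. Put $U_i=F(X_{i:n})$. The observations divide the line into the *cells* $I_i=[X_{i:n},X_{i+1:n})$, $i=0,\dots,n$, where $I_0$ and $I_n$ are half-lines.

A *band* $\mathcal B$ assigns to each $x\in\mathbb R$ a closed interval $\mathcal B(x)\subseteq[0,1]$ that depends on the data, and possibly on an auxiliary randomization. Its width at $x$ is $|\mathcal B(x)|$, and its coverage is
$$C_F(\mathcal B)=\mathbb P_F\bigl(F(x)\in\mathcal B(x)\text{ for all }x\bigr).$$
A *rank band* has the form
$$\mathcal B(x)=[a_i,b_{i+1}],\qquad x\in I_i,\quad i=0,\dots,n,\tag{1.1}$$
with non-decreasing critical values satisfying $a_0=0$, $b_{n+1}=1$ and $a_i<b_i$ for $1\le i\le n$. It covers $F$ iff
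$$a_i\le U_i\le b_i,\qquad i=1,\dots,n.\tag{1.2}$$
Since the $U_i$ are uniform order statistics, its coverage is the same for all $F$.

We say that $\mathcal B^*$ *dominates* $\mathcal B$ if $|\mathcal B^*(x)|\le|\mathcal B(x)|$ for all $x$ and all samples, and $C_F(\mathcal B^*)\ge C_F(\mathcal B)$ for all continuous $F$, with strict inequality for some $F$. A dominated band is *inadmissible*. Widths are compared pointwise, so $\mathcal B^*$ is also at least as good in maximal width and in any weighted area. Our question is whether rank bands are admissible.

Section 1.1 recalls the standard bands and Section 1.2 reviews earlier optimality results. The mechanism behind our improvements is explained in Section 1.3, and Section 1.4 describes the rest of the paper.

### 1.1. Rank bands in common use

Bands of the form (1.1) go back to Wald and Wolfowitz [17]. The best known is the Kolmogorov band
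$$\mathcal K(x)=[F_n(x)-d_n,\,F_n(x)+d_n]\cap[0,1],$$
where $d_n$ is chosen so that the coverage equals $1-\alpha$. Bands that are narrower in the tails were proposed by Owen [12], using the statistic of Berk and Jones [2], and by Dümbgen and Wellner [5]. One may also take for $a_i$ and $b_i$ the $\beta/2$- and $(1-\beta/2)$-quantiles of $U_i$, with one $\beta$ for all $i$. This gives the band with equal local levels, see [1, 2, 8].

### 1.2. Invariant optimality and inadmissibility of estimators

Rank bands are invariant under increasing transformations of the line. Phadia [13] and Frey [6] determined optimal bands within this class. Such results leave open whether a band that is not invariant can do better.

For point estimation the corresponding question has been studied in depth. Brown [4] showed that the best invariant estimator of $F$ is inadmissible under Cramér–von Mises loss, by using the position of the observations relative to a fixed point. Yu [18] proved inadmissibility of $F_n$ under Anderson–Darling weights for $n\ge3$. These losses are quadratic and integrated over $x$, whereas coverage depends on the whole path through an indicator. The best invariant estimator under supremum loss was found in [7].

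For a normal mean in dimension three or more, Stein [16] proposed to recenter the usual confidence ball, and domination was proved by Brown [3] and Joshi [10]; see also [9]. We know of no earlier result on the admissibility of bands for $F$ among all bands.

### 1.3. Boundary densities and fixed reference points

On a single cell, the lower bound of a rank band matters only at the left end and the upper bound only at the right end. A band that rises across the cell can therefore gain at both ends. As in [4], we let fixed reference points decide where it rises. This loses coverage when the value of $F$ at a reference point is close to a critical value. We show that a neighboring cell then gains more than is lost. The comparison is made through the densities of the individual order statistics at their critical values.

The gain obtained in this way is small, but it holds exactly in finite samples. Shrinkage towards a guess $G$ behaves in the opposite way. It gives a gain of fixed size near $G$, but we can control it only by a Gaussian approximation. We arrange the shrinkage so that its possible loss is smaller than the exact gain from the first construction.

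### 1.4. Outline

Section 2 proves inadmissibility of general rank bands (Theorem 2.1). Section 3 gives a quantitative version for $\mathcal K$, and Section 4 treats shrinkage for the Brownian bridge. These are combined in Section 5 to obtain the non-vanishing improvement (Theorem 5.1). Section 6 lists limitations and open questions. Except for one short argument, the proofs are in Appendices A, B and C.

## 2. Boundary densities and inadmissibility of rank bands

Each cell $I_j$ contributes two inequalities to (1.2), namely $U_j\ge a_j$ and $U_{j+1}\le b_{j+1}$. We attach a *boundary density* to each of them.

- $f_j$ is the density of $U_j$ at $a_j$ on the event that all inequalities in (1.2) other than $U_j\ge a_j$ hold.
- $\tilde f_j$ is the density of $U_{j+1}$ at $b_{j+1}$ on the event that all inequalities other than $U_{j+1}\le b_{j+1}$ hold.

Thus $-f_j$ and $\tilde f_j$ are the derivatives of the coverage with respect to $a_j$ and $b_{j+1}$. We assume that for some $k\in\{1,\dots,n-2\}$,
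$$a_{k-1}<a_k<a_{k+1}\qquad\text{and}\qquad b_{k+1}<b_{k+2}<b_{k+3}.\tag{2.1}$$
The boundary densities of the cells $I_k$ and $I_{k+1}$ are then well defined and positive.

**Theorem 2.1 (Inadmissibility of rank bands).** *Let $n\ge3$ and let $\mathcal B$ be a rank band satisfying (2.1). There is a non-randomized band $\mathcal B^*$ with $|\mathcal B^*(x)|=|\mathcal B(x)|$ for all $x$ and*
$$C_F(\mathcal B^*)>C_F(\mathcal B)\qquad\text{for every continuous }F.$$
*It can be chosen as follows.*

*(i) If $f_j\ne\tilde f_j$ for $j=k$ or $j=k+1$, translate the interval on $I_j$ by a small constant having the sign of $\tilde f_j-f_j$.*

*(ii) Otherwise fix a continuous, strictly increasing distribution function $G$ and put*
$$\mathcal B^*(x)=\begin{cases}\mathcal B(x)-\varepsilon\{G(X_{k+2:n})-G(x)\}/f_k,&x\in I_k,\\[2pt] \mathcal B(x)+\varepsilon\{G(x)-G(X_{k:n})\}/f_{k+1},&x\in I_{k+1},\\[2pt] \mathcal B(x),&\text{otherwise.}\end{cases}\tag{2.2}$$
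*There are $c,\varepsilon_0>0$, depending only on $\mathcal B$ and $k$, such that for $0<\varepsilon\le\varepsilon_0$ and all continuous $F$,*
$$C_F(\mathcal B^*)-C_F(\mathcal B)\ge c\,\varepsilon\int\mathbf 1\{a_k<F(x)<b_{k+2}\}\,dG(x).\tag{2.3}$$

The improvement in case (i) is itself distribution-free. The substance of the theorem lies in case (ii), which applies to bands that no translation of a cell can improve.

**Remark 2.1.** Condition (2.1) holds for every $n\ge3$ for the band with equal local levels and for Owen's band, since their critical values are strictly increasing and lie in $(0,1)$. For $\mathcal K$ it holds whenever $d_n<1/2-1/n$: take an integer $k$ with $nd_n<k<n-nd_n-1$.

## 3. A polynomial gain for the Kolmogorov band

From now on $\alpha\in(0,1)$ is fixed, $d=d_n$, and the critical values are those of $\mathcal K$:
$$a_i=\max\{0,\,i/n-d\},\qquad b_{i+1}=\min\{1,\,i/n+d\}.$$
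Let $\mathbb B$ be a Brownian bridge, let $\|\cdot\|$ be the supremum norm, and put $K(\mu)=\mathbb P(\|\mathbb B\|\le\mu)$. Then $\lambda_n=\sqrt n\,d_n$ converges to $\lambda=K^{-1}(1-\alpha)$.

Theorem 2.1 gives no useful rate in $n$. To get one we use three cells and a single reference point. Define $f_j^*$ like $f_j$, with the further restriction $U_{j+1}>a_{j+3}$. Define $\tilde f_j^*$ like $\tilde f_j$, with the further restriction $U_j<b_{j-2}$.

**Lemma 3.1.** *For all large $n$ and $n/8\le j\le7n/8$,*
$$n^{-2}\le f_j^*\le f_j\le n\qquad\text{and}\qquad n^{-2}\le\tilde f_j^*\le\tilde f_j\le n.$$

**Lemma 3.2.** *For all large $n$ and every $x_0\in\mathbb R$ there is a random band $\mathcal B_1$ of the same width as $\mathcal K$ such that $C_F(\mathcal B_1)\ge1-\alpha$ for all continuous $F$, and*
$$C_F(\mathcal B_1)\ge1-\alpha+n^{-16}\qquad\text{if }F(x_0)\in[1/4,3/4].$$

## 4. Shrinkage in the Brownian limit

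Put $\gamma=170$, $m=2\gamma+3$ and $t_j=j/(m+1)$ for $j=1,\dots,m$. For $z\in\mathbb R^m$, let $\psi_z$ be the piecewise linear function on $[0,1]$ that equals $z_j$ at $t_j$ and vanishes at $0$ and $1$.

The vector $\xi=(\mathbb B(t_j))_{j\le m}$ is normal with a non-singular covariance matrix $\Sigma$, and it is independent of $\mathbb B^\circ=\mathbb B-\psi_\xi$. Define
$$\pi_\mu(z)=\mathbb P(\|\psi_z+\mathbb B^\circ\|\le\mu),\qquad M=\mathbb E\bigl[\pi_\lambda(\xi)(I-\xi\xi^{\mathsf T}\Sigma^{-1})\bigr].$$
Appendix C shows that $M$ is invertible. For parameters $r_0\ge1$ and $\varepsilon>0$, set
$$\rho(w)=(r_0+|w|^2)^{1/2},\qquad\theta(w)=\bigl(r_0/\rho(w)^2\bigr)^\gamma,\qquad V(w)=M^{-1}w/\rho(w)^2 .$$
For small $\varepsilon$, the map $\Psi(w)=w+\varepsilon V(w)$ is a diffeomorphism of $\mathbb R^m$, and $v(y)=y-\Psi^{-1}(y)$ is bounded and Lipschitz.

Having observed $y=h+\xi$, we shall move the band by $-\psi_{v(y)}$ with probability $\theta(y)$. The effect on coverage is described by
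$$\Gamma(h,\mu)=\mathbb E\bigl[\theta(h+\xi)\,\pi_\mu(\xi-v(h+\xi))\bigr],\qquad\Gamma_0(h,\mu)=\mathbb E\bigl[\theta(h+\xi)\,\pi_\mu(\xi)\bigr].$$

**Lemma 4.1.** *One can choose $r_0$, $\varepsilon$ and constants $c_0,C_0>0$, depending only on $\alpha$, so that the following holds. For all $h\in\mathbb R^m$ and $\mu,\mu'\in[\lambda-1,\lambda+1]$, both $\Gamma(h,\mu)$ and $\Gamma_0(h,\mu')$ are at most $C_0\theta(h)$, and*
$$\Gamma(h,\mu)-\Gamma_0(h,\mu')\ge\theta(h)\bigl\{c_0\rho(h)^{-2}-C_0|\mu-\lambda|-C_0|\mu'-\lambda|\bigr\}.\tag{4.1}$$

This is an expansion of the type used by Brown [3]. The large dimension $m$ lets $\theta$ decay like a high power of $|h|$, and the factor $\theta(h)$ also multiplies the error terms in (4.1). Both features are needed in the next section.

## 5. A non-vanishing improvement of the Kolmogorov band

Fix a continuous distribution function $G$ and points $x_j$ with $G(x_j)=t_j$. Put
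$$Y=\sqrt n\,\bigl(F_n(x_j)-t_j\bigr)_{j\le m},\qquad h=\sqrt n\,\bigl(F(x_j)-t_j\bigr)_{j\le m}.$$
For a small constant $\varepsilon'>0$, let $\mathcal S(x)$ be the intersection with $[0,1]$ of the interval with center
$$F_n(x)-n^{-1/2}\,\psi_{v(Y)}(F_n(x))\,\mathbf 1\{d\le F_n(x)\le1-d\}$$
and half-width $d-\varepsilon'n^{-1/2}\rho(Y)^{-2}$. This band is nowhere wider than $\mathcal K$. Indeed, $\mathcal K$ has width $2d$ wherever the center is moved, and $\mathcal S(x)\subseteq\mathcal K(x)$ elsewhere.

Let $\mathcal B_2$ equal $\mathcal S$ with probability $\theta(Y)\mathbf 1\{|Y|\le n^{1/20}\}$, and $\mathcal K$ otherwise.

**Lemma 5.1.** *There are $\varepsilon',c_1,C_1>0$, depending only on $\alpha$, such that for all large $n$ and all continuous $F$,*
$$C_F(\mathcal B_2)-(1-\alpha)\ge\begin{cases}c_1\theta(h)\rho(h)^{-2}-C_1n^{-17},&|h|\le2n^{1/20},\\ 0,&|h|>2n^{1/20}.\end{cases}$$

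**Theorem 5.1 (Stein effect for the Kolmogorov band).** *Let $\alpha\in(0,1)$ and let $G$ be a continuous distribution function. For all large $n$ there is a randomized band $\mathcal B_n^*$ with the following properties.*

*(i) $|\mathcal B_n^*(x)|\le|\mathcal K(x)|$ for all $x$ and all samples.*

*(ii) $C_F(\mathcal B_n^*)>1-\alpha$ for every continuous $F$.*

*(iii) For each $L>0$ there is $\eta=\eta(\alpha,L)>0$ such that, for all large $n$ and all continuous $F$ with $\|F-G\|\le Ln^{-1/2}$,*
$$C_F(\mathcal B_n^*)\ge1-\alpha+\eta,\qquad\mathbb E_F\sup_x|\mathcal B_n^*(x)|\le(1-\eta)\,2d_n .$$

**Proof.** Let $\mathcal B_0$ be the band that Theorem 2.1 provides for $\mathcal K$. Let $\mathcal B_1$ be the band of Lemma 3.2 with $x_0=x_{(m+1)/2}$, so that $G(x_0)=1/2$. Choose $\mathcal B_n^*$ from $\mathcal B_0,\mathcal B_1,\mathcal B_2$ with equal probabilities. Then (i) holds.

The band $\mathcal B_0$ has coverage above $1-\alpha$ for all $F$. If $|h|>2n^{1/20}$, the other two bands have coverage at least $1-\alpha$. If $|h|\le2n^{1/20}$, then $F(x_0)\in[1/4,3/4]$ for large $n$, and the gain $n^{-16}$ of $\mathcal B_1$ exceeds $C_1n^{-17}$. In this case
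$$C_F(\mathcal B_n^*)>1-\alpha+\tfrac13c_1\theta(h)\rho(h)^{-2}.$$
This proves (ii), and also the first claim in (iii), where $|h|\le L\sqrt m$.

Finally, under the assumption of (iii), $|Y|\le\sqrt m\,(L+\lambda_n)$ with probability at least $1-\alpha$. On this event $\mathcal S$ is used with probability bounded away from zero, and its half-width is at most a fixed fraction, smaller than one, of $d_n$. ∎

**Remark 5.1.** External randomization can be avoided. The vector of ranks of $X_1,\dots,X_n$ is uniform on $n!$ values and independent of the order statistics, so it can serve as the randomizer. Rounding the probability in $\mathcal B_2$ down to a multiple of $3/n!$ changes the first bound in Lemma 5.1 by at most $3/n!$ and leaves the second intact.

## 6. Concluding remarks

The standard distribution-free bands are inadmissible, and for the Kolmogorov band the loss does not disappear in large samples. The improved bands remain valid for every continuous $F$, however poor the guess $G$ may be.

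These are existence results. We did not optimize the constants, and the value of $\eta$ that our proof gives is too small for practical use. The large value of $m$ only reflects the crude exponent in Lemma 3.2. We have not treated $n\le2$ or bands that violate (2.1), and we do not claim that the improved bands are admissible. It would be useful to know the largest possible $\eta$, and whether a non-vanishing gain exists for the band with equal local levels.

## Appendix A: Proofs of Section 2

**Proof of Theorem 2.1.** Write
$$(R,S,T)=(U_k,U_{k+1},U_{k+2}),\qquad(a,a',b,b')=(a_k,a_{k+1},b_{k+1},b_{k+2}),$$
so that $0<a<a'<b<b'<1$. The cells $I_k$ and $I_{k+1}$ impose the four conditions $R\ge a$, $a'\le S\le b$ and $T\le b'$. Let $E$ be the event that all remaining inequalities in (1.2) hold.

On $E$, the vector $(R,S,T)$ has density $P(r)Q(t)\mathbf 1\{r<s<t\}$, where
$$P(r)=n!\,\mathbf 1\{0<r\le b_k\}\operatorname{vol}\{u_1<\dots<u_{k-1}<r:\ a_i\le u_i\le b_i\},$$
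$$Q(t)=\mathbf 1\{a_{k+2}\le t<1\}\operatorname{vol}\{t<u_{k+3}<\dots<u_n:\ a_i\le u_i\le b_i\}.$$
A volume with no variables equals one. Both functions are bounded. By (2.1), $P$ is continuous and positive near $a$, and $Q$ is continuous and positive near $b'$.

Put $p(z)=\int_a^zP$ and $q(z)=\int_z^{b'}Q$. The coverage of $\mathcal B$ is $\int_{a'}^bp(s)q(s)\,ds$. Locally this is a $C^1$ function of $(a,a',b,b')$, and differentiation gives
$$f_k=P(a)\int_{a'}^bq,\qquad\tilde f_k=p(b)q(b),\qquad f_{k+1}=p(a')q(a'),\qquad\tilde f_{k+1}=Q(b')\int_{a'}^bp .$$
All four numbers are positive. Translating the interval on $I_j$ by $\tau$ changes the coverage by $(\tilde f_j-f_j)\tau+o(\tau)$, which proves (i).

Now assume $f_k=\tilde f_k$ and $f_{k+1}=\tilde f_{k+1}$. Put $\kappa=\varepsilon/f_k$ and $\kappa'=\varepsilon/f_{k+1}$. These bound the translations in (2.2), so $\mathcal B^*(x)\subseteq[0,1]$ for small $\varepsilon$. Let $\nu$ be the image of the measure $dG$ under $F$. For $x\le y$,
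$$\nu\bigl((F(x),F(y))\bigr)\le G(y)-G(x)\le\nu\bigl([F(x),F(y)]\bigr).\tag{A.1}$$

*Losses.* Suppose that $\mathcal B$ covers $F$ and that $\mathcal B^*$ fails at some $x\in I_k$. Only the upper bound can fail there, so $F(x)>b-\kappa$. By (A.1),
$$b-\kappa\,\nu\bigl((b-\kappa,T]\bigr)<F(x)\le S\le b .$$
Integrating over $s$ and $r$, and then over $t$, bounds the probability of this event by
$$\kappa\,p(b)\int_{t\le b'}Q(t)\,\nu\bigl((b-\kappa,t]\bigr)\,dt=\varepsilon\int_{(b-\kappa,\,b')}\frac{q(z)}{q(b)}\,\nu(dz).\tag{A.2}$$
Likewise, failure on $I_{k+1}$ forces $a'\le S<a'+\kappa'\nu([R,a'+\kappa'))$. Its probability is at most
$$\varepsilon\int_{(a,\,a'+\kappa')}\frac{p(z)}{p(a')}\,\nu(dz).\tag{A.3}$$

*Gains.* Consider the part of $E$ on which
$$a-\kappa\,\nu\bigl((a,T)\bigr)\le R<a,\qquad a'+\kappa'\le S\le b-\kappa,\qquad T\le b'.$$
Here $\mathcal B$ does not cover $F$, but $\mathcal B^*$ does. Only the points $x\in I_k$ with $F(x)<a$ need checking. At such points (A.1) shows that the lower bound has been moved down by at least $\kappa\nu((a,T))$, which suffices because $F(x)\ge R$.

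The probability of this event is at least
$$\kappa\min_{[a-\kappa,a]}P\cdot\int_{(a,b')}\int_{a'+\kappa'}^{b-\kappa}q(s\vee z)\,ds\,\nu(dz)=\varepsilon\int_{(a,b')}\{g(z)+o(1)\}\,\nu(dz),\tag{A.4}$$
where
$$g(z)=\int_{a'}^bq(s\vee z)\,ds\Big/\int_{a'}^bq(s)\,ds .$$
The term $o(1)$ tends to zero with $\varepsilon$, uniformly in $z$, and does not depend on $F$ or $G$.

A second, disjoint gain comes from the part of $E$ on which
$$R\ge a,\qquad a'+\kappa'\le S\le b-\kappa,\qquad b'<T\le b'+\kappa'\nu\bigl((R,b')\bigr).$$
Since $\kappa'=\varepsilon/\tilde f_{k+1}$, the same calculation gives the lower bound (A.4) with $g$ replaced by
$$\tilde g(z)=\int_{a'}^bp(s\wedge z)\,ds\Big/\int_{a'}^bp(s)\,ds .$$

*Comparison.* By (A.2)–(A.4), the change in coverage is at least $\varepsilon\int_{(a,b')}\{D(z)+o(1)\}\,\nu(dz)$, where
$$D(z)=g(z)+\tilde g(z)-\frac{p(z)}{p(a')}\mathbf 1\{z<a'+\kappa'\}-\frac{q(z)}{q(b)}\mathbf 1\{z>b-\kappa\}.$$
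The functions $g,\tilde g,p,q$ are continuous. Moreover, $\tilde g(z)>0$ for $z>a$ and $g(z)>0$ for $z<b'$.

- On $[a,a']$ we have $g=1$ and $p\le p(a')$, while $p(a)=0$. Hence $g+\tilde g-p/p(a')>0$ there.
- On $[a',b]$ we have $g+\tilde g>0$.
- On $[b,b']$ we have $\tilde g=1$ and $q\le q(b)$, while $q(b')=0$. Hence $g+\tilde g-q/q(b)>0$ there.

By compactness and continuity, there is $c>0$ such that $D\ge2c$ on $(a,b')$ for all small $\varepsilon$. This proves (2.3). The set $\{x:a<F(x)<b'\}$ is a non-empty open interval, so the right side of (2.3) is positive. ∎

## Appendix B: Proofs of Section 3

Throughout this appendix $n$ is large and $n/8\le j\le7n/8$. Reflection of the line exchanges the cells $I_j$ and $I_{n-j}$ and the two types of boundary density. Each estimate at the lower boundary therefore has a counterpart at the upper boundary.

**Proof of Lemma 3.1.** The density of $U_j$ is $n$ times a binomial probability, so $f_j\le n$.

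For the lower bound, condition on $U_j=a_j$ and $U_{j+1}=u$, where $a_{j+3}<u<a_{j+4}$. The joint density at this point is
$$n(n-1)\binom{n-2}{j-1}a_j^{\,j-1}(1-u)^{n-j-1}.$$
It is at least $cn^{3/2}$ by the local limit theorem for the binomial distribution, because $j-na_j=O(\sqrt n)$ and $u-a_j=O(1/n)$. Here and in the rest of this proof, $c>0$ depends only on $\alpha$.

Given these two values, the order statistics to the left and to the right are independent. Let $\ell_i$ be the linear interpolation between $(0,0)$ and $(j,a_j)$ on the left, and between $(j+1,u)$ and $(n+1,1)$ on the right. Then $i/n-d\le\ell_i\le i/n$. Thus (1.2) holds if
$$0\le U_i-\ell_i\le d/2\qquad\text{for all }i.$$

On each side, $U_i-\ell_i$ is a bridge with $N$ exchangeable increments, where $n/8\le N\le n$. By Donsker's theorem for uniform order statistics, its range is at most $d/2$ with probability at least $c$. The range is invariant under cyclic shifts of the increments. Almost surely, exactly one of the $N$ shifts is non-negative, namely the one starting at the minimum (cf. [15]).

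The required event therefore has probability at least $c/n$ on each side. Integration over $u$ gives $f_j^*\ge cn^{-3/2}\ge n^{-2}$. ∎

**Proof of Lemma 3.2.** We first record an error bound. The density of $U_j$ on the event defining $f_j$, or on the event defining $f_j^*$, has the form $n!\,v_1(u)v_2(u)$ for $u<b_j$. Here $v_1$ and $v_2$ are the volumes available to the smaller and to the larger order statistics. They satisfy
$$v_1\le\frac{u^{j-1}}{(j-1)!},\qquad0\le v_1'\le\frac{u^{j-2}}{(j-2)!},$$
$$v_2\le\frac{(1-u)^{n-j}}{(n-j)!},\qquad0\le-v_2'\le\frac{(1-u)^{n-j-1}}{(n-j-1)!}.$$
So this density is Lipschitz with constant $n^2$. The joint density of $(U_j,U_{j+1})$ is also at most $n^2$.

Consequently, let $\sigma\le\tau\le n^{-8}$. The event that $U_j$ lies in an interval of length $\sigma$ with endpoint $a_j$, and that all other inequalities hold, has probability
$$\sigma f_j+O(n^2\tau^2).\tag{B.1}$$
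This remains true if $U_{j+1}$ must also avoid a given set of length at most $\tau$. Under the further restriction $U_{j+1}>a_{j+3}$, it holds with $f_j^*$ in place of $f_j$.

*Case 1: $|f_j-\tilde f_j|>n^{-6}$ for some $j$.* Translate the interval on $I_j$ by $\pm n^{-9}$, with the sign of $\tilde f_j-f_j$. By (B.1) and its counterpart, coverage increases by at least $n^{-15}-O(n^{-16})\ge n^{-16}$ for all $F$.

*Case 2: $|f_j-\tilde f_j|\le n^{-6}$ for all $j$.* By Lemma 3.1,
$$f_j/\tilde f_j=1+O(n^{-4}),\qquad f_j^*/f_j\ge n^{-3}.$$
Put $\varepsilon=n^{-10}$, $\beta=n^{-3}/2$ and $\tau=n^{-8}$.

For an integer $k\in[n/6,5n/6]$, we modify $\mathcal K$ only on the cell $I_j$ that contains $x_0$, and only if $j\in\{k-1,k,k+1\}$. On that cell the interval is moved down by $\sigma_j$ for $x<x_0$ and up by $\tilde\sigma_j$ for $x\ge x_0$, where
$$\sigma_{k-1}=\frac\varepsilon{f_{k-1}},\qquad\sigma_k=\frac{(1-\beta)\varepsilon}{f_k},\qquad\sigma_{k+1}=0,$$
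$$\tilde\sigma_{k-1}=0,\qquad\tilde\sigma_k=\frac{(1-\beta)\varepsilon}{\tilde f_k},\qquad\tilde\sigma_{k+1}=\frac\varepsilon{\tilde f_{k+1}}.$$
All these numbers are at most $\tau$, so the error in (B.1) is $O(n^{-14})$. Note that $\beta\varepsilon=n^{-13}/2$.

Let $z=F(x_0)$. Up to a null set, $x_0\in I_j$ iff $U_j<z<U_{j+1}$. In that case the modified band covers $F$ on $I_j$ iff
$$U_j\ge a_j-\sigma_j,\qquad a_j+\tilde\sigma_j\le z\le b_{j+1}-\sigma_j,\qquad U_{j+1}\le b_{j+1}+\tilde\sigma_j .$$
If $\mathcal K$ covers $F$ and $x_0\in I_j$, then $a_j<z<b_{j+1}$. Hence coverage can be lost only if $z$ lies in one of the four disjoint windows
$$(a_k,a_k+\tau),\qquad(a_{k+1},a_{k+1}+\tau),\qquad(b_k-\tau,b_k),\qquad(b_{k+1}-\tau,b_{k+1}).$$
In the window at $a_j$, a loss requires $a_j\le U_j<a_j+\tilde\sigma_j$. Its probability is at most $\tilde\sigma_jf_j+O(n^{-14})$.

For $j\in\{k-1,k\}$, let $E_j$ be the event that $a_j-\sigma_j\le U_j<a_j$, that $U_{j+1}>z$, and that all other inequalities in (1.2) hold. These two events are disjoint. If $a_j+\tau\le z\le a_{j+3}$, the modified band covers on $E_j$ while $\mathcal K$ does not, and
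$$\mathbb P(E_j)\ge\sigma_jf_j^*-O(n^{-14}).$$
If moreover $z\le a_{j+1}+\tau$, this bound holds with $f_j$ in place of $f_j^*$. Up to errors $O(n^{-14})$, we obtain the following.

- For $z\in(a_k,a_k+\tau)$, the event $E_{k-1}$ gains $\varepsilon$ and the loss is at most $(1-\beta)\varepsilon$.
- For $z\in[a_{k+1},a_{k+1}+\tau)$, the event $E_k$ gains $(1-\beta)\varepsilon$, the event $E_{k-1}$ gains at least $2\beta\varepsilon$, and the loss is at most $\varepsilon$.
- For $z\in[a_{k+1}+\tau,a_{k+2})$, the event $E_{k-1}$ gains at least $2\beta\varepsilon$ and there is no loss.

In each case the net gain is at least $\beta\varepsilon/2$. The two upper windows follow by reflection. So the modification never reduces coverage, whatever the value of $z$.

Let $\mathcal B_1$ use this modification with $k$ chosen uniformly from the integers in $[n/6,5n/6]$. If $z\in[1/4,3/4]$, one of these values of $k$ satisfies $z\in[a_{k+1},a_{k+2})$. The gain is then at least $\beta\varepsilon/(2n)\ge n^{-16}$. ∎

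## Appendix C: Proofs of Sections 4 and 5

**Proof of Lemma 4.1.** The function $\pi_\mu$ is even and vanishes outside $[-\mu,\mu]^m$. It is log-concave, by Prékopa's theorem that marginals of log-concave functions are log-concave [14], applied to finite-dimensional approximations.

For $c\ne0$, put $Z=c^{\mathsf T}\xi$ and $\omega(u)=\mathbb E[\pi_\lambda(\xi)\mid Z=u]$. The function $\omega$ is even and log-concave, so it is non-increasing in $|u|$. It has compact support and $\mathbb E\,\omega(Z)=1-\alpha>0$. Hence
$$c^{\mathsf T}M\Sigma c=-\operatorname{Cov}\bigl(\omega(Z),Z^2\bigr)>0,$$
and $M$ is invertible.

All constants below are independent of $h$, of $r_0\ge1$ and of small $\varepsilon$. For $i=0,1,2$ we have
$$|D^iV|\le C\rho^{-1-i},\qquad|D^i\theta|\le C\theta\rho^{-i}.$$
In particular, $\varepsilon V$ is a contraction for small $\varepsilon$, which gives the stated properties of $\Psi$ and $v$. For $z$ in a fixed bounded set, the ratios $\rho(h+z)/\rho(h)$ and $\theta(h+z)/\theta(h)$ are bounded above and away from zero.

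Let $\varphi$ be the density of $\xi$. Substitute $h+\xi=\Psi(w)$ with $w=h+z$. Then $\xi-v(h+\xi)=z$, and
$$\Gamma(h,\mu)=\int\pi_\mu(z)\,\theta\bigl(w+\varepsilon V(w)\bigr)\,\varphi\bigl(z+\varepsilon V(w)\bigr)\det\bigl(I+\varepsilon DV(w)\bigr)\,dz.\tag{C.1}$$
Setting $\varepsilon=0$ gives $\Gamma_0(h,\mu)$.

On $[-\lambda-1,\lambda+1]^m$, the factor multiplying $\pi_\mu(z)$ in (C.1) is at most $C\theta(h)\varphi(z)$. Also, $\pi_\mu$ increases with $\mu$, and $\int\pi_\mu\varphi=K(\mu)$ is Lipschitz in $\mu$. This proves the upper bounds in the lemma, and it reduces (4.1) to the case $\mu=\mu'=\lambda$.

Put $W=\theta V$, so that $|D^iW|\le C\theta\rho^{-1-i}$ for $i\le2$. Expanding (C.1) in $\varepsilon$ gives
$$\Gamma(h,\lambda)-\Gamma_0(h,\lambda)=\varepsilon\int\pi_\lambda(z)\varphi(z)\bigl\{\operatorname{div}W(w)-z^{\mathsf T}\Sigma^{-1}W(w)\bigr\}\,dz+O\bigl(\varepsilon^2\theta(h)\rho(h)^{-2}\bigr).$$
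Next expand $W$ at $h$. The term containing $W(h)$ vanishes, because $\pi_\lambda\varphi$ is even. The integral therefore equals
$$\operatorname{tr}\{DW(h)M\}+O\bigl(\theta(h)\rho(h)^{-3}\bigr).$$
Since $W(h)=M^{-1}h\,\theta(h)\rho(h)^{-2}$ and $m=2\gamma+3$,
$$\operatorname{tr}\{DW(h)M\}=\frac{\theta(h)}{\rho(h)^2}\Bigl\{m-(2\gamma+2)\frac{|h|^2}{\rho(h)^2}\Bigr\}\ge\frac{\theta(h)}{\rho(h)^2}.$$
Thus
$$\Gamma(h,\lambda)-\Gamma_0(h,\lambda)\ge\varepsilon\,\theta(h)\rho(h)^{-2}\bigl(1-Cr_0^{-1/2}-C\varepsilon\bigr).$$
Choosing $r_0$ large and $\varepsilon$ small gives (4.1) with $c_0=\varepsilon/2$. ∎

**Proof of Lemma 5.1.** Let $J_{\mathcal S}$ and $J_{\mathcal K}$ be the indicators that $\mathcal S$ and $\mathcal K$ cover $F$. The change in coverage is
$$\Delta=\mathbb E\bigl[\theta(Y)\mathbf 1\{|Y|\le n^{1/20}\}(J_{\mathcal S}-J_{\mathcal K})\bigr].$$
If $J_{\mathcal K}=1$, then $|Y-h|\le\sqrt m\,\lambda_n$. So for $|h|>2n^{1/20}$ and large $n$, the integrand is non-negative and $\Delta\ge0$.

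Now let $|h|\le2n^{1/20}$. Since $\theta(y)\le r_0^\gamma n^{-17}$ for $|y|>n^{1/20}$,
$$\Delta\ge\mathbb E\bigl[\theta(Y)(J_{\mathcal S}-J_{\mathcal K})\bigr]-r_0^\gamma n^{-17}.\tag{C.2}$$

Write $\sqrt n\,(F_n-F)=\mathbb U_n\circ F$, where $\mathbb U_n$ is the uniform empirical process. By the theorem of Komlós, Major and Tusnády [11], for every $D>0$ there is $C_D$ such that $\mathbb U_n$ and $\mathbb B$ can be defined on one probability space with
$$\mathbb P\bigl(\|\mathbb U_n-\mathbb B\|>C_Dn^{-1/2}\log n\bigr)\le n^{-D}$$
for all large $n$. As $K'(\lambda)>0$, this also gives $|\lambda_n-\lambda|\le n^{-1/5}$.

We have $|F(x_j)-t_j|\le2n^{-9/20}$. Gaussian tail bounds therefore show that, outside an event $\Omega$ of probability at most $n^{-20}$,
$$\|\mathbb U_n-\mathbb B\|\le Cn^{-1/2}\log n,\qquad\|\mathbb B\|\le\log n,\qquad|Y-(h+\xi)|\le n^{-0.21}.$$

The functions $\log\theta$ and $v$ are Lipschitz and $v$ is bounded. Moreover, $\psi_{v(y)}$ is Lipschitz uniformly in $y$ and vanishes at $0$ and $1$. Outside $\Omega$ we thus have
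$$\theta(Y)=\theta(h+\xi)\bigl(1+O(n^{-1/5})\bigr).$$
For the same reasons, $\sqrt n$ times the supremum distance between $F$ and the center of $\mathcal S$ differs from $\|\mathbb B-\psi_{v(h+\xi)}\|$ by at most $n^{-1/5}$.

If the last norm is at most $\lambda$, then $\xi$ is bounded. Outside $\Omega$ this gives $\rho(Y)^{-2}\le C_2\rho(h)^{-2}$, with $C_2$ depending only on $\alpha$. Put
$$\mu=\lambda-2n^{-1/5}-C_2\varepsilon'\rho(h)^{-2},\qquad\mu'=\lambda+2n^{-1/5}.$$
Outside $\Omega$, we conclude that
$$J_{\mathcal S}\ge\mathbf 1\{\|\mathbb B-\psi_{v(h+\xi)}\|\le\mu\},\qquad J_{\mathcal K}\le\mathbf 1\{\|\mathbb B\|\le\mu'\}.$$

Since $\mathbb B-\psi_{v(h+\xi)}=\psi_{\xi-v(h+\xi)}+\mathbb B^\circ$, conditioning on $\xi$ and applying Lemma 4.1 yields, for small $\varepsilon'$,
$$\begin{aligned}\mathbb E\bigl[\theta(Y)(J_{\mathcal S}-J_{\mathcal K})\bigr]&\ge\Gamma(h,\mu)-\Gamma_0(h,\mu')-Cn^{-1/5}\theta(h)-2n^{-20}\\&\ge\theta(h)\bigl\{(c_0-C_0C_2\varepsilon')\rho(h)^{-2}-C'n^{-1/5}\bigr\}-2n^{-20}.\end{aligned}$$
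Choose $\varepsilon'$ so that $C_0C_2\varepsilon'\le c_0/2$. Because $\rho(h)^2\le r_0+4n^{1/10}$, the expression in braces is at least $c_0\rho(h)^{-2}/4$ for large $n$. Together with (C.2), this proves the lemma. ∎
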